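\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,braket}
\usepackage[margin=1in]{geometry}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Threshold laws for the interferometry of Efimov states\\ in inhomogeneous thermal gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two pulses of a modulated magnetic field imprint three sets of Ramsey fringes on the number of Efimov trimers in a thermal gas. Simulations that represent the cloud by an ensemble of three-body traps found that its density profile leaves the slow fringe in place and moves the two fast ones toward their free-space frequencies. The decay times and the role of the surrounding gas were left open. Here the signal at long dark times $t$ is derived analytically, for any density profile and any pulse strength. Until a trap of frequency $\omega$ refocuses the fragments, all three fringes oscillate at the free-space frequencies, even before averaging. They carry envelopes $(\omega/\sin\omega t)^p$ with $p=3/2$, $3/2$ and $3$. In a dilute gas $\omega$ is the frequency of the physical trap, and the profile cancels from the normalized signal. For every profile, the exponential decay rate of the trimer fringes is exactly half the decay rate of the trimer. Within the impact approximation, collisions with the surrounding atoms shift both trimer fringes, including the slow one, in proportion to the density. The average over a Gaussian cloud turns the collisional damping into a power law.
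\end{abstract}

\section{Introduction}\label{Sec:Intro}

Three bosons with a large scattering length form a series of weakly bound trimers, as predicted by Efimov \cite{Efimov} and first detected through losses in an ultracold gas \cite{Kraemer}. Their universal properties are reviewed in Refs.~\cite{Braaten,DIncao}. Association spectroscopy has measured their binding energies \cite{Lompe,Machtey}, and interaction sweeps have given their lifetime \cite{Klauss}. Yudkin \textit{et al.} reached the vicinity of the atom-dimer threshold with a Ramsey interferometer, in which a thermal gas receives two pulses of a modulated magnetic field separated by a dark time \cite{Yudkin19,Yudkin24}.

Bougas \textit{et al.} simulated this protocol with three atoms in a harmonic trap whose frequency mimics the peak density \cite{Bougas23}, a device used earlier for condensates \cite{Borca,Sykes}. They identified three fringes, due to the pairwise interference of the trimer, atom-dimer and three-atom pathways. They also found a damping time equal to twice the trimer lifetime. Bougas, Mistakidis and Giannakeas then averaged the signal over traps representing densities between $0.6$ and $1$ times the peak value \cite{Bougas24}. The slow frequency did not change, while the two fast ones moved toward their free-space values, which was attributed to smearing by the density average. That study ended with two questions: whether the density profile changes the decay times, and how the interacting medium acts on the trimers. We are not aware of a later answer to either.

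In this work we derive the long-time signal analytically, keeping both continua, the whole cloud and all orders in the pulse strength. Several ingredients are known. Thresholds produce algebraic tails in time \cite{Wigner,Khalfin,JensenKato}, and threshold effects in the recapture of a bound state are the subject of the recent Ref.~\cite{Azizi}. For atom-dimer fringes in condensates, the separation into bound and continuum pathways and the mean-field frequency shift were analyzed in Ref.~\cite{Goral}. We also use the virial expansion for dynamics \cite{Sun}, the local density treatment of association \cite{Langmack}, and the impact theory of collisional dephasing \cite{Baranger,Hemming}.

We obtain four results. (i) The three fringes have the free-space frequencies in each individual trap, and the trap changes only their envelopes, Eq.~\eqref{Eq:Main}. This sharpens the finding of Ref.~\cite{Bougas24}, extends it to arbitrary profiles, and shows that it does not rely on smearing. (ii) In a dilute gas no density-dependent trap is needed, because the profile cancels, Eq.~\eqref{Eq:Virial}. (iii) No density average changes the exponential decay rate of the trimer fringes, Eq.~\eqref{Eq:Rate}. The exponential is, however, multiplied by a power law that must be removed before a lifetime is fitted. (iv) Collisions give the slow frequency a density dependence that the trap ensemble does not contain, Eqs.~\eqref{Eq:Medium}--\eqref{Eq:Tail}.

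Result (iii) is exact within the three-body model. Result (i) is the leading term of a matched asymptotic expansion, whose errors are estimated by power counting and not by rigorous bounds. Result (ii) holds to leading order in the fugacity, and result (iv) within the impact approximation.

Section~\ref{Sec:Framework} defines the signal and relates it to the gas. Section~\ref{Sec:Density} derives the frequencies and decay laws. Section~\ref{Sec:Medium} adds collisions, and Sec.~\ref{Sec:Conclusions} concludes.

\section{Three-body signal and its relation to the thermal gas}\label{Sec:Framework}

We set $\hbar=1$ and write $\beta=1/(k_B\mathcal T)$ for the inverse temperature. The relative motion of three identical bosons of mass $m$ is described by mass-scaled Jacobi vectors $\bX=(\br,\by)$. Here $\br$ joins two atoms and $\by$ joins the pair to the third. Between the pulses the Hamiltonian is
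\begin{equation}
H=-\frac{\nabla_{\bX}^2}{2\mu}+\frac12\mu\omega^2X^2+V_a ,\qquad \mu=\frac{m}{\sqrt3},
\label{Eq:H}
\end{equation}
where $V_a$ is the contact interaction with scattering length $a>0$ and a fixed three-body parameter. Free space, $\omega=0$, is included. We follow a trimer $\ket T$ of energy $E_T$ below the dimer energy $E_D<0$. Deeper trimers are far off resonance, and their population is neglected. The atom-dimer scattering length $a_{AD}$ is taken to be finite.

A pulse modulates $a$ for a time $\tilde\tau$, with arbitrary shape and strength, and has the propagator $U$. As in Ref.~\cite{Bougas23}, the two pulses are identical, and the trimer lifetime $1/\Gamma$ enters by damping the trimer amplitude during the dark time $t$. The propagator for that interval is
\begin{equation}
W(t)=e^{-(iE_T+\Gamma/2)t}\ket T\bra T+Qe^{-iHt},\qquad Q=1-\ket T\bra T .
\end{equation}

The unnormalized initial state is $\rho=P_Ae^{-\beta H}$. In free space $P_A$ projects on the scattering states with three incoming atoms. In a trap it projects on the three-atom levels. We neglect the mixing of those levels with atom-dimer levels by recombination, as their classification in Refs.~\cite{Bougas23,Bougas24} presupposes. After the first pulse the state is $\rho'=U\rho U^\dagger$. The observable of those references is the trimer yield after two pulses divided by the yield after one,
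\begin{equation}
\mathbb P(t;\omega)=\frac{\bra TUW(t)\rho'W^\dagger(t)U^\dagger\ket T}{\mathcal N},\qquad
\mathcal N=\bra T\rho'\ket T .
\end{equation}

We introduce the survival amplitude $u$ of the trimer and two vectors,
\begin{equation}
u=\bra TU\ket T,\qquad \ket f=U^\dagger\ket T,\qquad \ket g=\rho'\ket T=U\rho\ket f .
\end{equation}
Inserting the two terms of $W$ gives the exact decomposition
\begin{gather}
\mathbb P(t;\omega)=|u|^2e^{-\Gamma t}+2e^{-\Gamma t/2}\re F(t)+B(t),\label{Eq:Split}\\
F(t)=\frac{u^*}{\mathcal N}\bra fQe^{-i(H-E_T)t}\ket g,\qquad
B(t)=\frac{\bra{f_t}\rho'\ket{f_t}}{\mathcal N},\label{Eq:FB}
\end{gather}
where $\ket{f_t}=e^{iHt}Q\ket f$. The function $F$ contains every fringe in which one arm of the interferometer is the trimer. The function $B$ contains the interference between the atom-dimer and three-atom pathways.

A thermal cloud in a physical trap of frequency $\Omega_r$ has the density $n(\bx)=n_0e^{-s}$, with $s=\beta m\Omega_r^2x^2/2$. The ensemble of Ref.~\cite{Bougas24} assigns to each point an auxiliary frequency $\omega=n^{2/3}/m$ and weights it with $n$. Writing $\omega_1=n_0^{2/3}/m$, the average over the whole cloud is
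\begin{equation}
\langle\mathbb P(t)\rangle=\frac{2}{\sqrt\pi}\int_0^\infty ds\,\sqrt s\,e^{-s}\,\mathbb P\big(t;\omega_1e^{-2s/3}\big).
\label{Eq:Ensemble}
\end{equation}
The range $n\ge0.6\,n_0$ simulated there holds about one fifth of the atoms. Unless stated otherwise, $\langle\cdots\rangle$ below denotes an average over any probability distribution on $0\le\omega\le\omega_1$. This covers every profile and every cutoff.

For a dilute gas the connection with the three-body problem can instead be derived. Before the pulses the gas is in the state $\Xi^{-1}\bigoplus_Nz^N\rho_N$. Here $z$ is the fugacity, $\Xi=1+O(z)$ is the normalization, and $\rho_N$ is the Boltzmann operator of $N$ atoms without molecules. The pulses conserve $N$, and the sectors with $N<3$ contain no trimer. The virial expansion \cite{Sun} of the trimer number therefore starts with the three-body trace. In a harmonic trap the center of mass separates and is unaffected by the pulses. With $Z_{\rm cm}$ its partition function,
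\begin{equation}
N_T(t)=z^3Z_{\rm cm}\,\mathcal N\,\mathbb P(t;\Omega_r)+O(z^4).
\label{Eq:Virial}
\end{equation}
The yield of one pulse is $z^3Z_{\rm cm}\mathcal N$. Hence the normalized signal of the entire cloud is $\mathbb P(t;\Omega_r)$, with the physical trap frequency and no remaining average. The profile enters only through the distribution of the center of mass, which is proportional to $n^3(\bx)$.

The same holds in any potential that is too smooth to affect the motion during the sequence. The local fugacity is $n\lambda^3$, with $\lambda=\sqrt{2\pi\beta/m}$, and the center-of-mass partition function per volume is $3^{3/2}\lambda^{-3}$. Thus
\begin{equation}
N_T(t)\simeq3^{3/2}\lambda^6\,\mathcal N\,\mathbb P(t;0)\int d^3x\,n^3(\bx),
\label{Eq:LDA}
\end{equation}
and the profile again cancels on normalization. Equations~\eqref{Eq:Virial} and \eqref{Eq:LDA} require $n_0\lambda^3\ll1$ and a small probability of a collision with a fourth atom during $t$. The second condition is lifted in Sec.~\ref{Sec:Medium}.

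\section{Effect of the density distribution on the fringes}\label{Sec:Density}

We begin with the decay time. For any density distribution, the averaged trimer fringes either vanish identically or satisfy
\begin{equation}
\limsup_{t\to\infty}\frac1t\ln\Big|2e^{-\Gamma t/2}\re\langle F(t)\rangle\Big|=-\frac\Gamma2 .
\label{Eq:Rate}
\end{equation}
The argument adapts that of Khalfin for survival amplitudes \cite{Khalfin}.

By the spectral theorem, $F$ is the Fourier transform of a complex measure in the variable $\nu=E-E_T$. Since $0\le\rho'\le1$, we have $\|g\|^2=\bra T\rho'^2\ket T\le\mathcal N$. By the Cauchy--Schwarz inequality the total variation of the measure is then at most $\mathcal N^{-1/2}$. This bound is uniform over the ensemble, because $\mathcal N$ tends to its positive free-space value as $\omega\to0$. The trimer is also separated from the rest of the spectrum by a gap $\nu_0>0$ for all $0\le\omega\le\omega_1$. Therefore
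\begin{equation}
R(t)\equiv2\re\langle F(t)\rangle=\int_{|\nu|\ge\nu_0}e^{-i\nu t}\,d\sigma(\nu)
\end{equation}
with a finite complex measure $\sigma$. In particular $R$ is bounded, so the left side of Eq.~\eqref{Eq:Rate} is at most $-\Gamma/2$.

Suppose it were smaller, so that $|R(t)|\le Ce^{-ct}$ for $t>0$ and some $c>0$. For $\im\zeta>0$,
\begin{equation}
\int_0^\infty dt\,e^{i\zeta t}R(t)=i\int\frac{d\sigma(\nu)}{\zeta-\nu}.
\end{equation}
The left side is analytic for $\im\zeta>-c$, and the right side is analytic away from the support of $\sigma$. The identity thus continues through the gap $|\nu|<\nu_0$ into the strip $-c<\im\zeta<0$. It follows that the right side has no jump anywhere across the real axis. The Stieltjes inversion formula gives $\sigma=0$, which proves Eq.~\eqref{Eq:Rate}. The decay time $2/\Gamma$ of Ref.~\cite{Bougas23} therefore survives every density average, as the exponential part of the decay.

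We next determine the frequencies and the remaining, non-exponential part of the envelope. Let $t_*$ be the longest of the microscopic times $\beta$, $\tilde\tau$, $\mu a^2$, $\mu a_{AD}^2$ and $1/(E_D-E_T)$, and let $\ell=\sqrt{t_*/\mu}$. We consider dark times with
\begin{equation}
0\le\omega t<\pi,\qquad t_\omega\equiv\frac{\sin\omega t}{\omega}\gg t_*,
\label{Eq:Window}
\end{equation}
where $t_\omega=t$ in free space. These conditions imply $\omega t_*\ll1$. The expansion parameter is $\ell/L$, with $L=\sqrt{t_\omega/\mu}$. For the $^{85}$Rb gas of Refs.~\cite{Bougas23,Bougas24}, with $a=819$ Bohr radii and $\mathcal T=270$~nK, $t_*$ is a few tens of microseconds. There $\omega_1=2\pi\times350$~Hz, so that $\pi/\omega_1=1.4$~ms.

The vector $f$ is a bound state propagated through one pulse, and $e^{-\beta H}$ spreads it by a thermal length. Thus $f$ and $g$ are localized, and their slowly moving parts have a size of order $\ell$. The sharp edge of $P_A$ at zero energy adds only integrable tails to $g$. The longest is an outgoing atom-dimer wave $\propto y^{-4}$, namely $1/y$ times the Fourier transform of the three-atom density of states $E^2\theta(E)$. Since $\omega t_*\ll1$, the quantities $u$, $\mathcal N$, $f$ and $g$ take their free-space values at leading order.

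There are two continua, which we label by $j$. The atom-dimer channel, $j=D$, has the threshold $E_D$ and the coordinate $\bX_D=\by$ of dimension $d=3$. The three-atom channel, $j=A$, has $E_A=0$ and $\bX_A=\bX$ of dimension $d=6$. Let $\Psi_j^+$ and $\Psi_j^-$ be the free-space in- and out-states at the threshold of channel $j$. They are normalized to unit amplitude in that channel at large $X_j$ (for $j=A$ see Ref.~\cite{Tan}). We find the behavior of $Qe^{-iHt}g$ by matching an outer and an inner region.

In the outer region $X_j\gg\ell$, the fragments do not interact at leading order. For $j=D$ the residual interaction is exponentially small. For $j=A$ it is a hyperradial potential of order $a/(\mu X^3)$ \cite{DIncao}, which at $X\sim L$ is smaller than the kinetic energy by $a/L$. Remove the factor $e^{-iE_jt}$ from the channel wave function, and multiply by a smooth cutoff that vanishes for $X_j\lesssim\ell$. The result obeys the Schr\"odinger equation of a $d$-dimensional oscillator, with a source confined to the region of the cutoff. For $\omega t<\pi$ the propagator of this equation is
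\begin{gather}
\mathcal K_d(\bX_j,\bX_j';t)=K_d(t)\exp\Big\{\frac{i\mu}{2t_\omega}\big[(X_j^2+X_j'^2)\cos\omega t-2\bX_j\cdot\bX_j'\big]\Big\},\\
K_d(t)=e^{-i\pi d/4}\Big(\frac{\mu}{2\pi t_\omega}\Big)^{d/2}.\label{Eq:K}
\end{gather}

The source acts at $X_j'\lesssim\ell$ during the time $t'\lesssim t_*$ in which the packet leaves the inner region. For $X_j\lesssim L$ we may replace $\mathcal K_d(\bX_j,\bX_j';t-t')$ by $\mathcal K_d(\bX_j,0;t)$, with relative error $O(\ell/L)$. The outer wave is then $b_j\mathcal K_d(\bX_j,0;t)$, where $b_j$ is the space-time integral of the source, including the initial data. This integral is the amplitude for emission into channel $j$ with zero relative momentum. The trap is negligible during the emission, so the definition of the out-state gives $b_j=\braket{\Psi_j^-|g}$.

In the matching region $\ell\ll X_j\ll L$ the outer wave equals $b_jK_d(t)$. It is constant in space and varies only on the time scale $t_\omega\gg t_*$. The inner wave function is therefore the stationary threshold solution with this incident amplitude, $b_jK_d(t)\Psi_j^+$. The wave that it scatters back into the same channel falls off as $(\ell/X_j)^{d-2}$. At $X_j\sim L$ this is at most an $O(\ell/L)$ correction, so the source can consistently be neglected at late times. Fast atom-dimer pairs emitted from the inner region need a time $\pi/\omega$ to return, and do not contribute. We obtain, for $X\lesssim\ell$,
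\begin{equation}
Qe^{-iHt}\ket g\simeq e^{-iE_Dt}K_3(t)\ket{\Psi_D^+}\braket{\Psi_D^-|g}+K_6(t)\ket{\Psi_A^+}\braket{\Psi_A^-|g}.
\label{Eq:Return}
\end{equation}

Each term has a relative error $O(\ell/L)$. The trap also shifts $E_D$ and $E_T$ by $O(\mu\omega^2\ell^2)$. Over the window \eqref{Eq:Window} this produces a phase $O(\omega t_*)$, which lies within the same error. At $\omega=0$, the two terms are the Fourier transforms of the threshold densities $(E-E_j)^{d/2-1}$ \cite{Wigner}. The first has the form proved by Jensen and Kato for a particle in a rapidly decaying potential with no zero-energy resonance or bound state \cite{JensenKato}. Projecting Eq.~\eqref{Eq:Return} on $\bra f$ gives $F(t)$.

It remains to evaluate $B(t)$. Since $\rho$ commutes with $H$ and $\rho\ket T=0$, we have $\bra{f_t}\rho\ket{f_t}=\bra f\rho\ket f=\mathcal N$. Hence
\begin{equation}
B(t)=1+\frac{\bra{f_t}\rho'-\rho\ket{f_t}}{\mathcal N}.
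\label{Eq:B}
\end{equation}
The pulse acts only through the interaction, so $\rho'-\rho$ vanishes where all atoms are far apart. Where all three are close, $f_t$ is given by the time reverse of Eq.~\eqref{Eq:Return}. That region contributes a non-oscillating term $O(t_\omega^{-3})$ and an oscillating term $O(t_\omega^{-9/2})$.

The leading oscillation comes from the three equivalent regions $r\lesssim\ell\ll y$, where one pair is close and the third atom is a spectator. There $H$ is the sum of the pair Hamiltonian and an oscillator $h_y$, and the pulse acts on the pair alone. Thus $\rho'-\rho=(\rho_2'-\rho_2)\,e^{-\beta h_y}$, where $\rho_2$ and $\rho_2'$ are the two-body counterparts of $\rho$ and $\rho'$. The matching argument, applied backward in time to the pair with $d=3$, gives
\begin{equation}
f_t(\br,\by)\simeq e^{ih_yt}\Big[e^{iE_Dt}\phi_D(\br)\,\eta_D(\by)+K_3^*(t)\,\phi_0(\br)\,\eta_A(\by)\Big].
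\label{Eq:Pair}
\end{equation}
Here $\phi_D$ is the dimer and $\phi_0$ is the zero-energy pair state, with $\phi_0\to1$ at large $r$. The function $\eta_D$ is the incoming atom-dimer asymptote of $f$, and $\eta_A$ is its incoming three-atom asymptote at zero pair momentum. Neither depends on $t$.

When Eq.~\eqref{Eq:Pair} is inserted in Eq.~\eqref{Eq:B}, the spectator propagators cancel, because they commute with $e^{-\beta h_y}$. The diagonal terms do not oscillate. In the cross term $\rho_2\phi_D=0$, and the time dependence is $e^{iE_Dt}K_3(t)$.

Collecting the contributions to Eq.~\eqref{Eq:Split} yields our main result,
\begin{equation}
\boxed{\begin{aligned}
\mathbb P(t;\omega)\simeq B_0+|u|^2e^{-\Gamma t}+2\re\Big[\;&C_1K_3(t)\,e^{-(i\nu_1+\Gamma/2)t}+C_2K_3(t)\,e^{-i\nu_2t}\\
&+C_3K_6(t)\,e^{-(i\nu_3+\Gamma/2)t}\Big].
\end{aligned}}
\label{Eq:Main}
\end{equation}
The background $B_0$ does not oscillate and is constant at leading order. The angular frequencies are those of free space,
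\begin{equation}
\nu_1=E_D-E_T,\qquad \nu_2=|E_D|,\qquad \nu_3=|E_T|,
\end{equation}
and the amplitudes are
\begin{gather}
C_1=\frac{u^*}{\mathcal N}\braket{f|\Psi_D^+}\braket{\Psi_D^-|g},\qquad
C_3=\frac{u^*}{\mathcal N}\braket{f|\Psi_A^+}\braket{\Psi_A^-|g},\nonumber\\
C_2=\frac{3}{\mathcal N}\bra{\phi_0}\rho_2'\ket{\phi_D}\bra{\eta_A}e^{-\beta h_y}\ket{\eta_D}.
\label{Eq:C}
\end{gather}
Barring an accidental zero of its amplitude, each fringe is given with relative error $O(\sqrt{t_*/t_\omega})$. The temperature and the pulse enter the fringes only through the $C_j$, which do not depend on $\omega$. The trap enters only through the positive number $t_\omega$. For $a<0$ there is no atom-dimer channel, and only the third fringe remains.

Equation~\eqref{Eq:Main} contains no zero-point energy, although the lowest atom-dimer and three-atom levels lie about $3\omega/2$ and $3\omega$ above their thresholds. An independent sum over levels confirms this. For weak pulses we may set $U=e^{-iH\tilde\tau}$ in $u$ and in the leftmost factor of $g=U\rho f$. Then $F=\bra f\rho\,e^{-i(H-E_T)\bar t}\ket f/\bra f\rho\ket f$, with $\bar t=t+\tilde\tau$. Let $\beta$ and $1/\omega$ be much longer than the other microscopic times. The levels that overlap with $f$ then lie at $(2k+3)\omega$. Their weights are proportional to the density of the six-dimensional oscillator states at the origin, that is, to $(k+1)(k+2)$. Using $\sum_k(k+1)(k+2)x^k=2(1-x)^{-3}$,
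\begin{equation}
F(t)=e^{-i\nu_3\bar t}\left[\frac{\sinh\beta\omega}{\sinh(\beta\omega+i\omega\bar t\,)}\right]^3 .
\label{Eq:Check}
\end{equation}
In the window \eqref{Eq:Window} the bracket becomes $\beta/(it_\omega)$, in agreement with the third fringe of Eq.~\eqref{Eq:Main}. In the opposite limit $\beta\omega\gg1$, Eq.~\eqref{Eq:Check} oscillates at $\nu_3+3\omega$, the frequency of the three-level model of Refs.~\cite{Bougas23,Bougas24}. Those studies have $\beta\omega_1\approx0.06$, so many levels contribute and their sum cancels the zero-point shift.

The density average is now immediate. For $\omega_1t<\pi$ one has $t_\omega\ge t_{\omega_1}$ throughout the ensemble, so Eq.~\eqref{Eq:Main} holds uniformly. Averaging multiplies each free-space fringe by a real factor,
\begin{equation}
G_d(t)=\Big\langle\Big(\frac{\omega t}{\sin\omega t}\Big)^{d/2}\Big\rangle,\qquad
1\le G_d(t)\le\Big(\frac{\omega_1t}{\sin\omega_1t}\Big)^{d/2}.
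\label{Eq:G}
\end{equation}
For the complete cloud of Eq.~\eqref{Eq:Ensemble}, $\langle\omega^k\rangle=\omega_1^k(1+2k/3)^{-3/2}$, which gives
\begin{equation}
G_d(t)=1+\frac d{12}\Big(\frac37\Big)^{3/2}(\omega_1t)^2+O\big((\omega_1t)^4\big).
\end{equation}

Equations~\eqref{Eq:Main} and \eqref{Eq:G} account for three observations of Ref.~\cite{Bougas24}: the slow frequency is insensitive to the profile, the fast ones lie at $|E_D|$ and $|E_T|$, and averaging reduces the amplitude. They also revise the interpretation given there. Since $G_d$ is real and positive, the average shifts none of the frequencies in this window. A residual displacement of a Fourier peak must come from times outside the window, from higher orders in $\ell/L$, or from the finite resolution.

The envelope matters when a lifetime is extracted. By Eq.~\eqref{Eq:Main}, the instantaneous decay rate of a trimer fringe is
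\begin{equation}
\Gamma_{\rm app}(t)=\frac\Gamma2+\frac d2\,\omega\cot\omega t ,
\label{Eq:App}
\end{equation}
with $d=3$ for the slow fringe and $d=6$ for the fast one. In the auxiliary trap with $\omega=\omega_1$, the second term passes through zero at $0.71$~ms, inside the range $t\le1$~ms studied in Ref.~\cite{Bougas23}. For the dilute gas, Eq.~\eqref{Eq:Virial} prescribes $\omega=\Omega_r=2\pi\times10$~Hz instead, and the second term is $d/(2t)$. Take the lifetime $1/\Gamma=212\,\mu$s used in Ref.~\cite{Bougas23}. At $t=1$~ms, Eq.~\eqref{Eq:App} gives the slow fringe an apparent decay time of $0.26$~ms, whereas $2/\Gamma=0.42$~ms. In a weak trap the slow fringe should therefore be multiplied by $t^{3/2}$ before an exponential is fitted.

The trimer fringes obey the same laws if free atoms are counted, as in Refs.~\cite{Yudkin19,Yudkin24}. One replaces $u\ket f$ in $F$ by $U^\dagger OU\ket T$, where $O$ counts the atoms bound in molecules. In an anisotropic trap the propagator factorizes, and $t_\omega$ becomes the geometric mean of its values along the three axes. Reference~\cite{Yudkin19} asked why the thermal motion of the spectator does not wash out the slow fringe. Equation~\eqref{Eq:Main} supplies a mechanism, since only atom-dimer pairs at threshold are still together at the second pulse. We have not evaluated $C_1$, so we do not claim to explain the measured contrast.

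\section{Effect of collisions with the surrounding gas}\label{Sec:Medium}

We now allow any number of collisions with other atoms during the dark time, keeping $n\ell^3\ll1$ and $t_*\ll t\ll1/\Omega_r$. The last inequality fixes the position of the three atoms in the cloud and lets us put $\omega=0$.

We use the impact approximation \cite{Baranger,Hemming}, in which the surrounding atoms arrive independently and each collision is short compared with $t$. The fragments responsible for Eq.~\eqref{Eq:Return} are a distance $L\gg\ell$ apart, so they are hit one at a time. Their relative velocity, of order $(\mu t)^{-1/2}$, is small compared with thermal velocities. We therefore evaluate all collision rates at the center-of-mass velocity $\bV$ of the three atoms. These assumptions define the model of this section.

A collision acts with one scattering matrix on the trimer arm and another on the fragment arm, after which the colliding atom is traced out. The terms linear in the scattering amplitudes describe forward scattering. They give each cluster $c=A,D,T$ (atom, dimer, trimer) a complex energy $n\Sigma_c$, with
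\begin{equation}
\Sigma_c(\bV)=-\frac{2\pi}{m_c}\,\overline{\mathcal A_c},\qquad m_A=\frac m2,\quad m_D=\frac{2m}3,\quad m_T=\frac{3m}4 .
\end{equation}
Here $\overline{\mathcal A_c}$ is the forward amplitude for an atom scattering off the cluster, averaged over the thermal velocity of that atom. For $c=A$ it is the symmetrized amplitude. By the optical theorem, $-2n\im\Sigma_c$ is the total collision rate of the cluster, including inelastic events.

The term bilinear in the amplitudes describes collisions that leave the surrounding atom in the same final state in both arms. For a superposition of two bound states, this term cancels part of the elastic dephasing \cite{Baranger}. Here it drops out, for the following reason. The momentum transfer goes to the whole trimer in one arm but to a single fragment in the other. The relative momentum of the fragments thus receives a kick $\bk$.

Consider $k$ kicks $\bk_l$ at times $t_l=x_lt$, with $0<x_1<\dots<x_k<1$. The relative momentum is $\boldsymbol p+\sum_l\bk_l\,\theta(t'-t_l)$ at time $t'$. The Gaussian integral over $\boldsymbol p$ replaces the return amplitude $K_d(t)$ by
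\begin{equation}
K_d(t)\,e^{-it\Phi},\qquad
\Phi=\frac1{2\mu}\sum_{l,l'}\bk_l\cdot\bk_{l'}\big[\min(x_l,x_{l'})-x_lx_{l'}\big].
\end{equation}
The quantity $2\mu\Phi$ is the variance of the relative momentum over the dark time, so $\Phi$ is a positive definite quadratic form. The momentum transfers have an integrable density, and hence so does $\Phi$. By the Riemann--Lebesgue lemma, each term with $k\ge1$ vanishes relative to $K_d$ as $t/t_*\to\infty$ at fixed $nt$. That term is also bounded by $(nwt)^k|K_d|/k!$, where $w$ bounds the rate coefficient of the kicks. By dominated convergence the sum over all $k\ge1$ vanishes as well.

Only the complex energies remain. With the spatial weight $n^3$ of Eq.~\eqref{Eq:LDA}, the trimer fringes $j=1,3$ of Eq.~\eqref{Eq:Main} are multiplied by
\begin{gather}
M_j(t)=\frac{\int d^3x\,n^3(\bx)\,\big\langle e^{-n(\bx)\Lambda_jt}\big\rangle_{\bV}}{\int d^3x\,n^3(\bx)},\label{Eq:Medium}\\
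\Lambda_1=i(\Sigma_D+\Sigma_A-\Sigma_T^*),\qquad \Lambda_3=i(3\Sigma_A-\Sigma_T^*).\nonumber
\end{gather}
The average $\langle\cdots\rangle_{\bV}$ is taken over the Maxwell distribution for mass $3m$, and $\re\Lambda_j>0$. For a Gaussian cloud, the substitution $v=n/n_0$ gives $M_j=\langle\mathcal M(n_0\Lambda_jt)\rangle_{\bV}$, where
\begin{equation}
\mathcal M(\xi)=6\sqrt{\frac3\pi}\int_0^1dv\,v^2\sqrt{\ln(1/v)}\;e^{-\xi v}
=\sum_{k=0}^\infty\frac{(-\xi)^k}{k!\,(1+k/3)^{3/2}} .
\label{Eq:M}
\end{equation}

When $n_0|\Lambda_j|t\ll1$, the term $k=1$ shows that the cloud acts as a uniform gas of density $\bar n=(3/4)^{3/2}n_0$. It adds the damping rate $\bar n\re\langle\Lambda_j\rangle_{\bV}$ and shifts the frequency by $\delta\nu_j=\bar n\im\langle\Lambda_j\rangle_{\bV}$. At low temperature $\mathcal A_A=-2a$, $\mathcal A_D=-a_{AD}$ and $\mathcal A_T=-a_{AT}$, where $a_{AT}$ is the atom-trimer scattering length \cite{Deltuva}. Then
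\begin{equation}
\delta\nu_1=\frac{\pi\bar n}{m}\re\Big(8a+3a_{AD}-\frac83a_{AT}\Big),\qquad
\delta\nu_3=\frac{\pi\bar n}{m}\re\Big(24a-\frac83a_{AT}\Big).
\label{Eq:Shift}
\end{equation}
The slow frequency therefore does depend on the density, and its slope measures $\re a_{AT}$ if $a$ and $a_{AD}$ are known. For the $^{85}$Rb parameters above and $n_0=5\times10^{12}\,{\rm cm}^{-3}$, the term $8a$ alone contributes $0.4$~kHz to $\delta\nu_1/2\pi$. The slow frequency itself is about $6$~kHz. This number only indicates the scale, since the other terms may partly cancel it and $n_0\lambda^3\approx0.24$ is not very small.

For many collisions we substitute $v=v'/|\xi|$ in Eq.~\eqref{Eq:M}. At fixed $\arg\xi$ with $\re\xi>0$, dominated convergence lets us replace the logarithm by $\ln|\xi|$. This gives
\begin{equation}
\mathcal M(\xi)\simeq12\sqrt{\frac3\pi}\;\frac{\sqrt{\ln|\xi|}}{\xi^3},\qquad |\xi|\to\infty .
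\label{Eq:Tail}
\end{equation}
The phase of this factor no longer grows with time, and its modulus decays algebraically. The signal then comes from the dilute wings of the cloud, where few collisions have occurred. In this regime the density profile restores the free-space frequencies and the exponential rate $\Gamma/2$, at the cost of an additional factor $t^{-3}\sqrt{\ln t}$ in the amplitude.

\section{Conclusions}\label{Sec:Conclusions}

We have derived the long-time Ramsey signal of Efimov trimers in a thermal gas for an arbitrary density profile and pulse strength. Each fringe is set by a threshold of the three-body spectrum. Before the trap refocuses the fragments, the frequencies are $E_D-E_T$, $|E_D|$ and $|E_T|$, and the envelopes contain the powers $3/2$, $3/2$ and $3$ of $\omega/\sin\omega t$. An average over density-dependent traps changes only the envelopes. In a dilute gas even this dependence is absent, because the relevant frequency is that of the physical trap.

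On the first question of Ref.~\cite{Bougas24}, the exponential decay time of the trimer fringes is twice the trimer lifetime for every profile. A fit recovers it only after the power law has been removed. On the second, within the impact approximation the medium shifts and damps both trimer fringes through forward scattering. Binding energies obtained from the slow fringe should therefore be extrapolated to zero density.

The amplitudes in Eq.~\eqref{Eq:C} still have to be evaluated for a given experiment, which requires only the free-space dynamics of a single pulse. Our expansion does not cover the refocusing at $\omega t=\pi$, the atom-dimer resonance where $a_{AD}$ diverges, or a quantum degenerate medium. The last case requires correlations of the host gas that the impact approximation omits.

\end{document}
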